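# Order of the Transverse Turing Transition in the Two-Dimensional Boundary-fed CDIMA System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the onset of transverse patterns in the six-variable model of the chlorine dioxide-iodine-malonic acid system, with the reactants fed from opposite walls. In the limit of fast intermediates, and on an open set of parameters, we prove that the one-dimensional state loses stability to a stationary pattern in a single layer. We obtain the threshold, the wave number, the layer profile and the cubic coefficient. The transition is discontinuous or continuous according to the sign of an explicit quintic polynomial, and both cases occur. In the discontinuous case, localized states exist below threshold.

## I. Introduction

The diffusion-driven instability proposed by Turing [1] was realized in the laboratory in open gel reactors [2]. For the chlorine dioxide-iodine-malonic acid (CDIMA) reaction, Lengyel, Rábai and Epstein (LRE) constructed a quantitative model [3]. Most theory concerns its two-variable reduction [4] with uniform parameters. There the amplitude equations are known [5,6], and stripes can appear subcritically and form localized structures [7]. Changes of criticality in uniform activator-inhibitor systems are studied in [8].

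A sustained pattern, however, lives in the gradients of the feed. Lengyel, Kádár and Epstein [9] treated these by a modified local criterion. Setayeshgar and Cross showed that local criteria can fail [10]. They then integrated the six-variable boundary-fed model in two dimensions, and found a weakly subcritical transition to a transverse pattern along one line in parameter space [11]. That computation does not tell whether the discontinuity is general or what controls it. They also asked whether localized states exist in this geometry.

Later work on slow gradients includes WKB analyses in one dimension [12,13], and envelope calculations showing that stripes tend to align with a shallow ramp [14]. These studies prescribe the parameter profile. We know of no analytical determination of the transverse bifurcation in the full model, where the reactants are consumed and the rates degenerate at the walls.

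In this article we give one, with proofs, for the equations and boundary conditions of [11]. The small parameter $\varepsilon$ is the ratio of the Turing length to the gel width. The pattern occupies a layer of width $\varepsilon^{2/3}$, and its threshold exceeds the local one by an amount of order $\varepsilon^{4/3}$. The transition is discontinuous when

$$P(\xi)=10\xi^5+192\xi^4+1151\xi^3+2050\xi^2-3675\xi+500 \tag{1}$$

is positive, and continuous when it is negative. Here $\xi$ is the limiting value of $D_{\rm I^-}k^2/(k_2[{\rm ClO_2}])$ in the layer, with $k$ the dimensional wave number. The result is asymptotic, and does not certify the particular parameter values of [11].

Section II gives the model and hypotheses, and Sec. III the estimates. The theorem is stated and proved in Sec. IV and discussed in Sec. V.

## II. Chemical Model

### A. Governing equations

We use the rate constants $k_{1a},k_{1b},k_2,k_{3b},h,k_\pm$ of [11], with free starch and acid held constant. Let $L$ be the gel width and $c_f=2D_{\rm I_2}[{\rm I_2}]_R$. Put $\varepsilon^2=D_{\rm I^-}\sqrt h/c_f$ and

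$$m=\frac{D_{\rm MA}[{\rm MA}]}{c_f},\quad I=\frac{[{\rm I_2}]}{[{\rm I_2}]_R},\quad c=\frac{5D_{\rm ClO_2}[{\rm ClO_2}]}{c_f},$$

$$u=\frac{[{\rm I^-}]}{\sqrt h},\quad v=\frac{D_{\rm ClO_2^-}[{\rm ClO_2^-}]}{D_{\rm I^-}\sqrt h},\quad w=\frac{[{\rm SI_3^-}]}{\sqrt h}.$$

We measure $z$, along the gradients, in units of $L$, the transverse coordinate $x$ in units of $\varepsilon L$, and time in units of $\varepsilon^2L^2/D_{\rm I^-}$. With $\Delta=\partial_x^2+\varepsilon^2\partial_z^2$, the LRE model is

$$\begin{aligned}
\tau_m m_t&=\Delta m-\varepsilon^2r_1,& u_t&=\Delta u+r_1-r_2-4r_3-r_4,\\
\tau_I I_t&=\Delta I+\varepsilon^2(-2r_1+r_2+4r_3-2r_4),& \tau_vv_t&=\Delta v+r_2-r_3,\\
\tau_c c_t&=\Delta c-5\varepsilon^2r_2,& w_t&=r_4,
\end{aligned}\tag{2}$$

$$r_1=\frac{\kappa_1mI}{K+I},\quad r_2=\kappa_2cu,\quad r_3=\frac{\kappa_3Iuv}{1+u^2}+\varepsilon^4\kappa_auv,\quad r_4=\kappa_4(SIu-w).$$

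The $\tau$'s are ratios of diffusion constants, $K=k_{1b}/[{\rm I_2}]_R$, and $S=k_+[{\rm S}][{\rm I_2}]_R/k_-$ measures the starch. The constants $\kappa_a,\kappa_4$ are the scaled $k_{3a}[{\rm H^+}]$ and $k_-$, and

$$\kappa_1=\frac{k_{1a}L^2}{D_{\rm MA}},\quad \kappa_2=\frac{k_2\sqrt hL^2}{5D_{\rm ClO_2}},\quad \kappa_3=\frac{k_{3b}D_{\rm I^-}L^2}{2D_{\rm I_2}D_{\rm ClO_2^-}}.$$

At $z=0$ we have $m=\mu$, the control parameter. At $z=1$ we have $I=1$ and $c=1+\beta$, with $\beta>0$. All other boundary values vanish.

The data of [11] give $(\kappa_1,\kappa_2,\kappa_3)=(20.25,0.24,1.125)$ and $\varepsilon\approx2.7\times10^{-3}$. We let $\varepsilon\to0$ with the other dimensionless constants fixed.

### B. Background profiles

In a bounded stationary state $r_4=0$. Put $j=I+\varepsilon^2u$. By (2), $\Delta$ annihilates $m-j$ and $c-j-\varepsilon^2(u-4v)$. Hence, exactly,

$$m=j+\mu(1-z)-z,\quad c=j+\beta z+\varepsilon^2(u-4v),\quad w=SIu,\quad \Delta j=\varepsilon^2r_1. \tag{3}$$

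Only $j$ and $U=(u,v)$ remain. For $x$-independent states, the limit $\varepsilon=0$ gives

$$j_0''=\frac{\kappa_1m_0j_0}{K+j_0},\qquad m_0=j_0+\mu(1-z)-z,\qquad j_0(0)=0,\quad j_0(1)=1 .$$

The functions $\max(0,z-\mu(1-z))$ and $z$ are a subsolution and a supersolution. Between them the right side increases with $j_0$, so there is a unique such solution, analytic in the parameters. Both $j_0$ and $m_0$ are convex, with simple zeros at $z=0$ and $z=1$ respectively. Define

$$p=\kappa_2(j_0+\beta z),\quad u_0=\frac{j_0''}{5p},\quad \bar v=\frac{p}{\kappa_3j_0},\quad \Gamma=\frac{5\kappa_3(K+j_0)}{\kappa_1m_0}=\frac1{u_0\bar v}.$$

Then $\Gamma$ increases with $z$. The functions $u_0$ and $\bar v$ are smooth and positive on $[0,1]$, except that $u_0$ has a simple zero at $z=1$.

The limiting kinetics of $U$ are

$$F_0(U)=(5pu_0-pu-4R,\ pu-R),\qquad R=\frac{puv}{\bar v(1+u^2)}.$$

They vanish at $U_0=(u_0,v_0)$, where $v_0=\bar v(1+u_0^2)$. With $\omega=u_0/\sqrt{1+u_0^2}$, $s=2\omega^2-1$ and $q=p\Gamma\omega^2$, the Jacobian there is

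$$J=\begin{pmatrix}p(4s-1)&-4q\\p(1+s)&-q\end{pmatrix}.$$

It satisfies

$$\det(X-J)=(X-\sqrt{5pq})^2+Xp\omega^2N(N+2\sqrt8),\qquad N=\sqrt\Gamma+\sqrt{5(1+u_0^{-2})}-\sqrt8. \tag{4}$$

Thus $N=0$ is the local Turing threshold. We assume that it is reached inside the gel.

**(H1)** At $\mu=\mu_0$, $N$ is positive on $(0,1)$ except at one point $z_*$, where $N=0$, $N_{zz}>0$ and $N_\mu<0$. Also $u_0(0)<1/20$.

A star denotes evaluation at $(z_*,\mu_0)$. We shall use

$$B=2\sqrt{pq(1+s)},\quad Q=B-q,\quad e=\frac B{4q}=(2\Gamma)^{-1/2},\quad \sigma=1+Sj_0-\tau_v,$$

$$W=2B-p(4s-1)-q=p\omega N(2\sqrt5-\omega N).$$

By (H1), $W_1=-(W_\mu)_*$ and $W_2=\frac12(W_{zz})_*$ are positive. Moreover $Q_*=\sqrt{5p_*q_*}$, and we set

$$\xi=Q_*/p_*=\sqrt{40}\,\omega_*-5.$$

### C. The layer problem

For a mode $\exp(ikx+\Lambda t)$, introduce the scaled variables

$$z=z_*+\varepsilon^{2/3}\zeta,\quad k^2=Q_*-\varepsilon^{2/3}\hat\alpha,\quad \mu=\mu_0+\varepsilon^{4/3}\hat\mu,\quad \Lambda=\varepsilon^{4/3}\lambda.$$

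The mode will be governed by

$$\mathcal H=B_*^{-1}(\partial_\zeta^2+\hat\alpha+Q_*'\zeta)^2+W_2\zeta^2-(\Gamma'/\Gamma)_*\partial_\zeta. \tag{5}$$

The fourth-order term is of Newell-Whitehead-Segel type [15]. The last term is a drift of the same order, so $\mathcal H$ is not self-adjoint. Set

$$a=\frac{Q_*'}{\sqrt{B_*W_2}},\quad b=\Big(\frac{\Gamma'}\Gamma\Big)_*\sqrt{\frac{B_*}{W_2}},\quad \rho^6=B_*W_2(1+a^2)^2,\quad \Theta=\frac{W_2(1+a^2)}{\rho^2},\quad \alpha=\frac{\hat\alpha}{\rho^2}.$$

The transformation

$$\Phi(\zeta)=\int\exp\big[i\rho\zeta y-ia(y^3/3-\alpha y)\big]H(y)\,dy \tag{6}$$

sends $\partial_\zeta$ to $i\rho y$ and $\zeta$ to $\rho^{-1}[i\partial_y+a(y^2-\alpha)]$. It therefore sends $\mathcal H$ to $\Theta\,\mathfrak m(\alpha,b)$, where

$$\mathfrak m(\alpha,b)=-\partial_y^2+(y^2-\alpha)^2-iby.$$

**(H2)** Among all eigenvalues of $\mathfrak m(\alpha,b)$, $\alpha\in\mathbb R$, the least real part is attained exactly once, by a real, algebraically simple eigenvalue $\nu_b$ at $\alpha=\alpha_b$. Its continuation satisfies $\nu''(\alpha_b)>0$. The corresponding real eigenfunctions $\Phi,\Phi^\dagger$ of $\mathcal H,\mathcal H^*$, normalized by $\int\Phi^\dagger\Phi=1$, satisfy $\Omega=\int\Phi^\dagger\Phi^3>0$.

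In Sec. IV E we prove that (H2) holds for every $a$ when $|b|$ is below an absolute constant. We also prove that (H1) and (H2) hold together on a nonempty open set.

## III. Analytical Method

We estimate separately near the walls, in the bulk and in the layer. The norm $\|\cdot\|$ is that of $L^2$, and $\|Y\|_2=\|Y\|+\|\varepsilon Y'\|+\|\varepsilon^2Y''\|$. Constants $C,C'$ are positive and independent of $\varepsilon$. Operators on $(0,1)$ carry Dirichlet conditions.

### A. Local dispersion relation

Eliminating the starch complex replaces $\Lambda$ in the iodide equation by

$$\Sigma=\Lambda\Big(1+\frac{Sj_0}{1+\Lambda/\kappa_4}\Big).$$

If ${\rm Re}\,\Lambda\ge0$, then ${\rm Re}\,\Sigma\ge0$. The following is the known stabilizing effect of starch [4], in the form we need.

**Lemma 1.** *There is $S_0$ such that for $S\ge S_0$ we have $\sigma_*>0$ and the following property. For $\mu=\mu_0$, $0<z<1$, $X\ge0$ and ${\rm Re}\,\Lambda\ge0$, the matrix $X+{\rm diag}(\Sigma,\tau_v\Lambda)-J$ is singular only at $(z,X,\Lambda)=(z_*,Q_*,0)$.*

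*Proof.* The matrix is singular when

$$\mathcal S(\Lambda)=X+\Sigma-p(4s-1)+\frac{B^2}{X+q+\tau_v\Lambda}$$

vanishes. Taking real parts shows that $s\ge1/4$, which confines $z$ to a compact subset of $(0,1)$. It follows that $|\Sigma|$ is bounded independently of $S$. Since $|\Sigma|\ge Sj_0|\Lambda|/|1+\Lambda/\kappa_4|$, large $S$ forces $|\Lambda|\le\kappa_4$. Now

$$\mathcal S(\Lambda)=\mathcal S(0)+\Lambda\Big[1+\frac{Sj_0}{1+\Lambda/\kappa_4}-\frac{\tau_vB^2}{(X+q)(X+q+\tau_v\Lambda)}\Big].$$

For large $S$ the bracket has positive real part, while $\mathcal S(0)\ge0$ by (4). So a root requires $\Lambda=\mathcal S(0)=0$, and (4) gives the claim. At that root the bracket equals $\sigma_*$. ∎

From now on $S\ge S_0$ is fixed.

### B. Wall layers

Let $n$ be the distance to the nearer wall.

**Lemma 2.** *There are $\delta>0$ and a bounded function $U^a(z;\mu)$, holomorphic in a fixed disc about $\mu_0$ and nonnegative for real $\mu$. It vanishes at the walls, equals $U_0$ for $n\ge\delta$, and tends to $U_0$ locally uniformly in $(0,1)$. For $\mu-\mu_0=O(\varepsilon^{4/3})$,*

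$$\|\varepsilon^2(U^a)''+F_0(U^a)\|\le C\varepsilon^2. \tag{7}$$

*At $\mu_0$, if $Y$ is supported in $n\le\delta/2$ and $Z(z)$ is diagonal with ${\rm Re}\,Z\ge0$, then*

$$\|Y\|\le C\varepsilon^{-2/3}\|(-\varepsilon^2\partial_z^2+Z-F_0'(U^a))Y\|. \tag{8}$$

*Proof. Step 1: exact wall solutions at $\mu_0$.* Put $\iota=0$ at the left wall and $\iota=1$ at the right. Choose $\delta$ so that, on each interval $n\le\delta$, we have $u_0\le0.051$ and each of $u_0/n^\iota$, $p/n^{1-\iota}$ and $\bar v$ varies by a factor of at most $1.01$.

We solve $\varepsilon^2U''+F_0(U)=0$ with $U=0$ at $n=0$ and $U=U_0$ at $n=\delta$, in the set

$$0\le u\le5.05u_0,\qquad 0\le v\le1.1\bar v. \tag{9}$$

Here $1+u^2<1.07$. Given $(u^\circ,v^\circ)$ in this set, solve successively

$$-\varepsilon^2u''+p\Big(1+\frac{4v^\circ}{\bar v(1+u^{\circ2})}\Big)u=5pu_0,\qquad -\varepsilon^2v''+\frac{pu}{\bar v(1+u^2)}v=pu.$$

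The supersolutions $5n^\iota\max(u_0/n^\iota)$ and $1.07\max\bar v$ show that (9) is preserved. Schauder's theorem gives a solution $U^w$.

The coefficient of $u$ is at most $5.4p$. On the right, $0.92\,n\min(u_0/n)$ is therefore a subsolution. On the left put $l^3=\varepsilon^2/\min(p/n)$. Then $0.92\,[1-\exp(-2(n-l)/l)]\min u_0$ is a subsolution for $n\ge l$. Thus $u^w\ge0.89u_0$, except possibly for $n\le3l$ on the left.

*Step 2: coercivity.* Let $\hat q=p\Gamma u_0^2+\iota\theta\varepsilon^{2/3}$, with $\theta>0$ small and fixed, and let $\vartheta=p/(8\hat q)$. At a point of (9) put

$$\mathcal U=R_v/\hat q\in[0,5.05],\qquad \mathcal V=R_u/p\in[0,1.1].$$

For $Y=(Y_1,Y_2)$ and $X=8\vartheta Y_1$,

$$-{\rm Re}\,(\vartheta\bar Y_1,\bar Y_2)\cdot F_0'Y=\hat q\Big[\frac{1+4\mathcal V}8|X|^2+\Big(\frac{\mathcal U}2+\mathcal V-1\Big){\rm Re}\,\bar XY_2+\mathcal U|Y_2|^2\Big].$$

The bracket is affine in $(\mathcal U,\mathcal V)$. It is positive definite at the four corners of $[0.8,5.05]\times[0,1.1]$, where $(\mathcal U/2+\mathcal V-1)^2<\mathcal U(1+4\mathcal V)/2$, and hence on that rectangle. After adding $3|Y_2|^2$ it is also positive definite for $0\le\mathcal U\le0.8$.

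At $U^w$, the case $\mathcal U<0.8$ occurs only close to the walls.

- On the left it requires $n\le3l$. Since $\Gamma\le\Gamma_*<(\sqrt8-\sqrt5)^2<0.351$, we then have $3\hat qn^2/\varepsilon^2\le3(0.351)(0.051)^2(1.01)(27)<1/8$.
- On the right it requires $\hat q\le28\theta\varepsilon^{2/3}$. Then $3\hat qn^2/\varepsilon^2\le C\theta^3<1/8$.

The form is therefore at least

$$C^{-1}(\vartheta p|Y_1|^2+\hat q|Y_2|^2)-\frac{\varepsilon^2|Y_2|^2}{8n^2}.$$

Now pair the operator in (8) with $(\vartheta Y_1,Y_2)$. Hardy's inequality absorbs the negative term into $\frac12\|\varepsilon Y_2'\|^2$. Integration by parts produces $\varepsilon^2\vartheta''$, which is $O(\varepsilon^2)$ on the left and $O(\varepsilon^{2/3})\vartheta p$ on the right. By scaling,

$$\int(\varepsilon^2|f'|^2+n|f|^2)\ge C^{-1}\varepsilon^{2/3}\|f\|^2.$$

The weight $\vartheta$ is bounded below. It is bounded above on the left, and is $O(\varepsilon^{-2/3})$ on the right. Hence the real part of the pairing is at least $C^{-1}\varepsilon^{2/3}\|(\vartheta Y_1,Y_2)\|^2$, which proves (8).

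*Step 3: matching.* Let $D=U^w-U_0$. The norm $\|D\|_\vartheta^2=\int(\vartheta D_1^2+D_2^2)$ is bounded by (9). We have $\varepsilon^2D''+\bar JD=O(\varepsilon^2)$, where $\bar J$ is the average of $F_0'$ between $U_0$ and $U^w$. For $n\gg\varepsilon^{2/3}$, Step 2 applies to $\bar J$ without the negative term.

Let $\chi$ vanish for $n\le n_1$ and vary on the scale $n_1\gg\varepsilon^{2/3}$. Pairing with $\chi^2(\vartheta D_1,D_2)$ gives

$$\|\chi D\|_\vartheta\le Cn_1^{-3/2}\big(\varepsilon\|D\|_{\vartheta,\,{\rm supp}\chi}+\varepsilon^2\big).$$

Apply this twice, with nested cutoffs. For fixed $n_1$, together with the equation for $D$, it gives $\|D\|_2=O(\varepsilon^2)$ away from the wall. For $n_1=\varepsilon^{4/9}$ it gives $\|\min(n,|D|)\|=O(\varepsilon^{2/3})$.

Take a cutoff $\chi_w$ equal to one for $n\le\delta/2$ and supported in $n<\delta$. Define, componentwise,

$$U^a=U_0(\mu)\,[1+\chi_wD/U_0(\mu_0)].$$

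Its residual is $O(\varepsilon^2)$ at $\mu_0$. On a fixed disc in $\mu$ the residual is $O(\varepsilon^{2/3})$, because $F_0(U^a)$ and $F_0(U^w)$ are $O(\min(n,|D|))$. Cauchy's estimate in $\mu$ now gives (7). ∎

### C. Reduction to the layer

All the linearizations we meet have the form

$$\mathcal L=k^2-\varepsilon^2\partial_z^2+{\rm diag}(\Sigma,\tau_v\Lambda)-F_0'(U^a)\big|_{\mu_0}+E(z)+O(\varepsilon^2). \tag{10}$$

The last term is an operator on $L^2$, possibly nonlocal. The matrix $E$ is $O(\varepsilon^{5/6})$ everywhere, and $E=-(\mu-\mu_0)\partial_\mu J+O(\varepsilon^{3/2})$ near $z_*$.

We consider sequences $\varepsilon\to0$ with $\hat\mu$ bounded, of two types:

- (a) $k$ and $\Lambda$ are bounded, $k$ is real, and ${\rm Re}\,\Lambda\ge0$;
- (b) $\hat\alpha$ and $\lambda$ are complex and bounded.

Here and in Secs. IV B and IV C, norms use the measure $d\zeta$. The function $\chi$ is a fixed narrow cutoff equal to one near $z_*$.

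**Lemma 3.** *Let $\|Y\|\le1$ and $\mathcal LY=\varepsilon^{4/3}f$ with $\|f\|\le C$. A sequence of type (a) with $\|Y\|=1$ is of type (b). For type (b), $\chi Y$ is bounded in $H^2(d\zeta)$ and $\|(1-\chi)Y\|_2=O(\varepsilon^{2/3})$. Along a subsequence the scaled parameters converge, $Y\to(1,e_*)\Psi$ in $L^2$, and*

$$(\mathcal H+\sigma_*\lambda-W_1\hat\mu)\Psi=\text{weak-}\lim\,(f_1-f_2/e_*). \tag{11}$$

*The same holds for the transpose of $\mathcal L$, with $(1,e_*)$ and $(1,-1/e_*)$ interchanged and $\mathcal H$ transposed.*

*Proof.* On compact subsets of $(0,1)\setminus\{z_*\}$, Lemma 1 shows that the symbol of $\mathcal L$ is invertible. Freezing coefficients on a fixed fine partition gives $\|Y\|_2\le C\|\mathcal LY\|$ for $Y$ supported there, since the commutators are $O(\varepsilon)\|Y\|_2$.

Apply this with two nested cutoffs, and then apply (8). For any cutoff $\chi_1$ supported in that bulk region,

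$$\|\chi_1Y\|_2+\varepsilon^{2/3}\|(1-\chi)Y\|_2\le C(\|\mathcal LY\|+\varepsilon^2\|Y\|). \tag{12}$$

Replacing $Y$ by $\chi Y$ thus changes the equation only by $O(\varepsilon^2)$, with $f$ replaced by $\chi f$. In case (a) we must have $\Lambda\to0$. Otherwise the bulk estimate also holds at $z_*$, and $Y\to0$ along a subsequence.

Write $\chi Y=(\phi,e\psi)$ and $d=\phi-\psi$, with coefficients taken at $\mu_0$. Put

$$M=k^2-\varepsilon^2\partial_z^2-Q(z),\qquad T=\varepsilon^2(\Gamma'/\Gamma)\partial_z.$$

The first row of the equation, and the first row minus $1/e$ times the second, read

$$M\phi+(W+\Sigma)\phi-Bd=O(\varepsilon^{4/3}), \tag{13}$$

$$Md+(W+\Sigma-\tau_v\Lambda)\phi+\tau_v\Lambda d-T\psi=(1,-1/e)\cdot\chi(\varepsilon^{4/3}f-EY)+O(\varepsilon^2). \tag{14}$$

Pair (14) with $\phi$, and subtract the conjugate of (13) paired with $d$. For real $k$ the terms containing $M$ cancel. With $\mathcal Q=\int(B|d|^2+W|\phi|^2)\ge0$, we obtain

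$$\mathcal Q+\Lambda\!\int\!\sigma|\phi|^2=\langle\phi,T\phi\rangle+O\Big(\|d\|\big(\varepsilon+|\Lambda|\|\phi\|+\|W\phi\|\big)+|\Lambda|^2\|\phi\|^2+\varepsilon^{4/3}\Big). \tag{15}$$

For narrow $\chi$, $\|W\phi\|^2$ is a small multiple of $\mathcal Q$. Also $|\langle\phi,T\phi\rangle|\le C\varepsilon\|\varepsilon\phi'\|$, and its real part is $O(\varepsilon^2)$.

In case (a), the left side of (15) has modulus at least $C^{-1}(\mathcal Q+|\Lambda|\|\phi\|^2)$. Hence $\mathcal Q+|\Lambda|\|\phi\|^2=O(\varepsilon)$. So $d\to0$, $\|\phi\|$ is bounded below, and $\Lambda=O(\varepsilon)$. The real part of (15) then gives

$$\mathcal Q=O(\varepsilon^{4/3}).$$

In case (b), ${\rm Im}\,k^2$ adds an error $O(\varepsilon^{2/3}\|d\|)$, and the real part gives the same bound.

In both cases $\|d\|=O(\varepsilon^{2/3})$, and (13) yields

$$\|(\partial_\zeta^2+\hat\alpha)\phi\|+\|\zeta\phi\|\le C.$$

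Under Fourier transformation, this bounds the quadratic form of $\mathfrak m(\hat\alpha,0)$. The lowest eigenvalue of that operator tends to infinity with $|\hat\alpha|$ [16], so $\hat\alpha$ is bounded in case (a). Then $\|\varepsilon\phi'\|=O(\varepsilon^{1/3})$, and (15) gives $\Lambda=O(\varepsilon^{4/3})$. This is case (b).

Finally, (14) gives $\|Md\|=O(\varepsilon)$. Thus $\phi$ and $\psi$ are bounded in $H^2(d\zeta)$, and $\zeta\phi$ and $\zeta\psi$ are bounded in $L^2$. This gives compactness, with a common limit $\Psi$. By (13),

$$\varepsilon^{-2/3}d\rightharpoonup-B_*^{-1}(\partial_\zeta^2+\hat\alpha+Q_*'\zeta)\Psi.$$

Divide (14) by $\varepsilon^{4/3}$ and pass to the limit in distributions. The identity $(1,-1/e)\,\partial_\mu J\,(1,e)^T=-\partial_\mu W$ gives (11).

For the transpose, write $\chi Y=(\phi,-\psi/e)$. This reproduces the left sides of (13) and (14), with $T$ replaced by $-T$. ∎

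We write $\mathcal L_k$ for $\mathcal L$ at $\Lambda=0$. If $k$ is real and bounded and $k^2$ stays away from $Q_*$, Lemma 3 excludes unit vectors with $\mathcal L_kY=O(\varepsilon^{4/3})$. Since $\mathcal L_k$ has index zero,

$$\|\mathcal L_k^{-1}\|=o(\varepsilon^{-4/3}). \tag{16}$$

## IV. Results

**Theorem.** *Assume (H1), (H2), $S\ge S_0$ and $P(\xi)\ne0$. Fix $C_1>\Theta\nu_b/W_1$. For all sufficiently small $\varepsilon$, the six-variable system (2) has the following properties.*

*(i) For $|\mu-\mu_0|\le C_1\varepsilon^{4/3}$ there is an analytic branch of $x$-independent stationary states, positive inside the gel. We denote its $(u,v)$ part by $U_s$.*

*(ii) There are values*

$$\mu_c=\mu_0+\varepsilon^{4/3}\Big(\frac{\Theta\nu_b}{W_1}+o(1)\Big),\qquad k_c^2=Q_*-\varepsilon^{2/3}\big(\rho^2\alpha_b+o(1)\big)$$

*such that, for $\mu\le\mu_c$ on this branch, all modes with real $k$ have ${\rm Re}\,\Lambda<0$, except for a simple eigenvalue $\Lambda=0$ at $(\mu_c,\pm k_c)$. This eigenvalue crosses zero with positive speed as $\mu$ increases. Its $(u,v)$ profile $Y$ tends to $(1,e_*)\Phi(\zeta)$.*

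*(iii) The stationary states near this point that are even and $2\pi/k_c$-periodic in $x$ consist of the branch in (i) and a pitchfork*

$$U=U_s+2Au_{0*}Y\cos k_cx+O_\varepsilon(A^2),$$

$$\mu=\mu_c-\Big(\frac{p_*\Omega}{360\,\xi W_1}P(\xi)+o(1)\Big)A^2+O_\varepsilon(A^4). \tag{17}$$

*If $P(\xi)>0$, the pitchfork is subcritical and unstable, so the transition is discontinuous. If $P(\xi)<0$, it is supercritical and stable to perturbations of the same period and parity.*

*(iv) If $P(\xi)>0$, then for $\mu$ slightly below $\mu_c$ there are at least two $x$-dependent stationary states, even in $x$, that tend to the state in (i) as $|x|\to\infty$.*

The polynomial $P$ is convex for $\xi>0$, with $P(0)=500$, $P(1/2)<0$ and $P(1)=228$. It therefore has exactly two positive roots, near $0.150$ and $0.948$. In terms of the iodide level in the layer, the transition is continuous for $[{\rm I^-}]/\sqrt h$ between about $1.40$ and $2.77$, and discontinuous outside that interval.

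### A. One-dimensional stationary solution

First prescribe $j=j_0+\varepsilon^2\eta$, with $\eta$ in a complex ball of $C^2[0,1]$ and $\hat\mu$ in a complex disc. By (3), $U$ must satisfy $\varepsilon^2U''+F(U)=0$, where $F-F_0=O(\varepsilon^2)$ in $C^2$. The function

$$\tilde U=U^a-\chi J^{-1}\big(\varepsilon^2U_0''+F(U_0)\big)$$

has residual $O(\varepsilon^2)$ in $L^2(dz)$. Where $\chi=1$, the residual is $O(\varepsilon^4)$. The linearization $\mathcal L_0$ at $\tilde U$ is a differential operator of the form (10).

Let $\varpi=\varepsilon^{t(z)}$, where $t(z)\in[2/3,4/3]$ is smooth, equals $4/3$ near $z_*$, and equals $2/3$ wherever $\chi\ne1$. Equations (12) and (16), used with a narrower cutoff, give

$$\|\varpi Y\|_2+\|\chi_1Y\|_2\le C\|\mathcal L_0Y\|.$$

Conjugation by $\varpi^2$ changes $\mathcal L_0$ by terms of size $\varepsilon|\log\varepsilon|$ supported in the bulk, which the second term absorbs. Hence

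$$\|\varpi^{-1}V\|_2\le C\|\varpi^{-2}\mathcal L_0V\|.$$

With the weight $\varpi^{-2}$, the residual has norm $O(\varepsilon^{2/3})$. Since $\|f\|_\infty\le C\varepsilon^{-1/2}\|f\|_2$, the quadratic remainder has Lipschitz constant $O(\varepsilon^{1/6})$ on a ball $\|\varpi^{-1}V\|_2\le C'\varepsilon^{2/3}$. The contraction theorem gives a solution $U=\tilde U+V$, holomorphic in $(\eta,\hat\mu)$, with

$$|V|\le C\varepsilon^{1/6}\varpi. \tag{18}$$

Next insert this $u$ into $j''=r_1(j+\mu(1-z)-z,\ j-\varepsilon^2u)$. The implicit function theorem gives $j=j_0+\varepsilon^2\tilde\eta$ with $\|\tilde\eta\|_{C^2}\le C_0$. Because $\sup|u|\le\sup|u^a|+1$, the constant $C_0$ does not depend on the radius of the ball.

Choose that radius to be $4C_0$. By Cauchy's estimate, $\eta\mapsto\tilde\eta$ is a contraction of the ball of radius $C_0$. Its fixed point gives the stationary state, holomorphic in $\hat\mu$ and real for real $\hat\mu$.

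For positivity, note that $\varepsilon^2U'=O(\varepsilon)$. Thus $I$ and $c$ are $C^1$-close to $j_0$ and $j_0+\beta z$, and are positive. The maximum principle then applies successively to $m$, $u$ and $v$. In the equation for $u$, the loss coefficient is at least $-O(\varepsilon^4)>-\pi^2\varepsilon^2$, because $v\ge-o(1)$ and $I\le Cc$. This proves (i).

### B. Linear threshold

*Elimination of the other four species.* Denote perturbations by tildes, so that $Y=(\tilde u,\tilde v)$. For each mobile species put $\mathcal D_\bullet=\tau_\bullet\Lambda+k^2-\varepsilon^2\partial_z^2$, with $\tau_u=1$. Take either real $k$ and ${\rm Re}\,\Lambda\ge0$, of any size, or parameters of type (b). In the sine basis, the quotients of any two of these operators are uniformly bounded, as are $\Lambda\mathcal D_\bullet^{-1}$ and $\varepsilon^2\mathcal D_\bullet^{-1}$.

The starch equation gives $\tilde w=S(I\tilde u+u\tilde I)/(1+\Lambda/\kappa_4)$. Put

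$$\tilde\jmath=\tilde I+\varepsilon^2\mathcal D_I^{-1}(\mathcal D_u\tilde u+3\Lambda\tilde w).$$

Combining the linearized equations (2) gives

$$\mathcal D_m\tilde m=\mathcal D_I\tilde\jmath=-\varepsilon^2\tilde r_1,\qquad \mathcal D_c\tilde c=\varepsilon^2(\mathcal D_u\tilde u-4\mathcal D_v\tilde v+\Lambda\tilde w-\tilde r_1).$$

Here $\tilde r_1=a_1\tilde m+a_2\tilde\jmath+g$, where $a_1,a_2$ are within $o(1)$ of nonnegative functions and $\|g\|\le C\varepsilon^2(\|Y\|+\|\tilde I\|)$. Add Kato's inequalities for $\tilde m$ and $\tilde\jmath$. The terms in $a_1,a_2$ cancel up to $o(1)$, leaving

$$-(|\tilde m|+|\tilde\jmath|)''\le o(1)(|\tilde m|+|\tilde\jmath|)+2|g|.$$

By Poincaré's inequality,

$$\|\tilde m\|+\|\tilde I\|+\|\tilde c\|\le C\varepsilon^2\|Y\|.$$

The Fredholm alternative shows that these components are determined by $Y$, holomorphically in the parameters. The six-variable eigenvalue problem is therefore equivalent to $\mathcal LY=0$. By (18), $\mathcal L$ has the form (10). Large $|k|+|\Lambda|$ is excluded, since $\mathcal L-{\rm diag}(\mathcal D_u,\mathcal D_v)$ is uniformly bounded.

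*The critical eigenvalue.* Near $(\hat\alpha,\hat\mu,\lambda)=(\rho^2\alpha_b,\ \Theta\nu_b/W_1,\ 0)$, consider the bordered, or Grushin, problem [17]

$$\mathcal LY=\varepsilon^{4/3}\gamma\,(\Phi,0),\qquad \langle\Phi^\dagger,Y_1\rangle=1, \tag{19}$$

for $Y$ and a number $\gamma$. Its limit is

$$(\mathcal H+\sigma_*\lambda-W_1\hat\mu)\Psi=\gamma\Phi,\qquad \langle\Phi^\dagger,\Psi\rangle=1.$$

Since $\nu_b$ is simple, the limit problem is uniquely solvable in a fixed complex neighborhood.

Suppose a sequence solved the first equation of (19) with $\|Y\|+|\gamma|=1$ and $\langle\Phi^\dagger,Y_1\rangle\to0$. Lemma 3 would give a nonzero solution of the homogeneous limit problem. Hence (19), which has index zero, is uniquely solvable with bounded solution. Its solution $\gamma_\varepsilon$ is holomorphic and real for real arguments. By Lemma 3 it converges locally uniformly, and so with all derivatives.

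The operator $\mathcal L$ is singular exactly when $\gamma_\varepsilon=0$. At the central point,

$$\partial_\lambda\gamma_\varepsilon\to\sigma_*,\qquad \partial_{\hat\mu}\gamma_\varepsilon\to-W_1.$$

So there is a single simple eigenvalue $\lambda_\varepsilon(\hat\alpha,\hat\mu)$ in the neighborhood, real for real arguments, and

$$\lambda_\varepsilon\to[W_1\hat\mu-\Theta\nu(\alpha)]/\sigma_*$$

with all derivatives. Its neutral curve has a unique nondegenerate minimum, which defines $(k_c,\mu_c)$.

Finally, take any sequence of eigenvalues with ${\rm Re}\,\Lambda\ge0$ and $\mu\le\mu_c$. By Lemma 3, in the limit $(W_1\hat\mu-\sigma_*\lambda)/\Theta$ is an eigenvalue of some $\mathfrak m(\alpha,b)$, with real part at most $\nu_b$. By (H2), the sequence enters the neighborhood just studied. There the only possibility is $\Lambda=0$ at $(\mu_c,\pm k_c)$. This proves (ii).

### C. Bifurcation diagram

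For periodic states near $U_s$, solve the last equation of (3) for $j$. Its linearization is $-\partial_z^2-\varepsilon^{-2}\partial_x^2$ plus a nonnegative function, so its inverse is uniformly bounded on $L^2$ and on $L^\infty$. The stationary problem becomes $\Delta U+F[U]=0$. The first three derivatives of $F-F_0$ are $O(\varepsilon^2)$ in $L^2$, with one argument in $L^2$ and the others in $L^\infty$.

By (ii), the kernel on even periodic functions is spanned by $Y\cos k_cx$. Let $Y^\dagger$ be the adjoint null vector. By Lemma 3 we can normalize it so that $Y^\dagger\to(1,-1/e_*)\Phi^\dagger$. Differentiating (19) gives

$$\langle Y^\dagger,\partial_\mu\mathcal L\,Y\rangle\to-W_1.$$

The theorem on bifurcation from a simple eigenvalue [18] now gives a unique bifurcating curve. Translation by half a period makes it a pitchfork, $\mu=\mu_c+\mu_2A^2+O_\varepsilon(A^4)$. Expansion to third order gives

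$$\mu_2\langle Y^\dagger,\partial_\mu\mathcal L\,Y\rangle=u_{0*}^2\big\langle Y^\dagger,\ F''[Y,Y^{(0)}+Y^{(2)}]+\tfrac12F'''[Y,Y,Y]\big\rangle, \tag{20}$$

$$\mathcal L_0Y^{(0)}=F''[Y,Y],\qquad \mathcal L_{2k_c}Y^{(2)}=\tfrac12F''[Y,Y].$$

The derivatives of $F$ act on the corresponding Fourier modes.

*The nearly resonant mean mode.* The operator $\mathcal L_0^{-1}$ cannot simply be replaced by $-J^{-1}$, because stripes parallel to the walls are themselves close to threshold. We use the slow variation of both factors in the inner product.

Each term of (20) that contains an inverse has the form $\langle g^\dagger,\mathcal L_k^{-1}g\rangle$, with $k=0$ or $2k_c$. By Lemma 3, $Y$ and $Y^\dagger$ are uniformly bounded, and

$$g=G+O(\varepsilon^{2/3}),\qquad g^\dagger=G^\dagger+O(\varepsilon^{2/3})\quad\text{in }L^2.$$

Here $G$ and $G^\dagger$ are built from $F_0''(U_0)$, $\chi Y$ and $\chi Y^\dagger$, and are bounded in $H^2(d\zeta)$.

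Let $\mathcal R=(k^2-J)^{-1}$, which is smooth on ${\rm supp}\,\chi$ by (4). Since $\varepsilon^2\partial_z^2=\varepsilon^{2/3}\partial_\zeta^2$, the residuals

$$r=g-\mathcal L_k\mathcal RG,\qquad r^\dagger=g^\dagger-\mathcal L_k^*\mathcal R^TG^\dagger$$

are both $O(\varepsilon^{2/3})$. Therefore, by (16),

$$\langle g^\dagger,\mathcal L_k^{-1}g\rangle=\langle g^\dagger,\mathcal RG\rangle+\langle\mathcal R^TG^\dagger,r\rangle+\langle r^\dagger,\mathcal L_k^{-1}r\rangle=\langle G^\dagger,\mathcal RG\rangle+o(1).$$

The right side of (20) thus tends to $g_*\Omega$, where $g_*$ is the cubic coefficient of the uniform two-variable system frozen at $z_*$.

*The uniform coefficient.* This last calculation is of the standard kind [5,6], and we give it in closed form. All coefficients are evaluated at $(z_*,\mu_0)$. Write $u=u_0(1+\hat u)$, $v=v_0(1+\hat v)$ and $R=pu_0(1+\hat r)$. Then $\hat r=-s\hat u+\hat v+\mathcal N$, where

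$$\mathcal N=s_2\hat u^2-s\hat u\hat v+s_3\hat u^3+s_2\hat u^2\hat v+\cdots,$$

$$s_2=(1+s)(s-\tfrac12),\qquad s_3=-(1+s)(s^2-\tfrac12).$$

A stationary harmonic with squared wave number $pX$ obeys

$$\hat r=-(X+1)\hat u/4,\qquad X\hat v=\xi^2(X+5)\hat u/20.$$

Put $\Xi=\xi+5$, so that $1+s=\Xi^2/20$ and $1/e=4\xi/\Xi$. The critical mode, $X=\xi$, has $\hat u_1=1$ and $\hat v_1=\xi\Xi/20$. The quadratic source is

$$\Pi=s_2-s\hat v_1=\Xi(\Xi^2-2\Xi-20)/80.$$

The harmonics $X=0$ and $X=4\xi$ are

$$\hat u_0=0,\quad \hat v_0=-2\Pi,\quad \hat u_2=-\frac{16\Pi}{9\xi},\quad \hat v_2=-\frac{(4\xi+5)\Pi}{45}.$$

The resonant cubic part of $\mathcal N$ is

$$\begin{aligned}
\mathcal N_3&=(2s_2-s\hat v_1)\hat u_2-s(\hat v_0+\hat v_2)+3(s_3+s_2\hat v_1)\\
&=\frac{\Pi\,(7\Xi^3-59\Xi^2-140\Xi+1500)}{180\xi}-\frac{3\Xi^2(\Xi^3-2\Xi^2-30\Xi+40)}{1600}\\
&=-\frac{\Xi\,P(\xi)}{7200\,\xi}.
\end{aligned}$$

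The nonlinearity enters $F_0$ along the vector $(-4,-1)$, whose product with $(1,-1/e)$ is $-20/\Xi$. Hence

$$g_*=\frac{p_*P(\xi)}{360\,\xi},\qquad \mu_2\to-\frac{g_*\Omega}{W_1},$$

which is (17).

The full linearization on a period cell is sectorial, and its only essential spectrum is the point $-\kappa_4$. By (ii), its spectrum apart from the simple zero lies strictly in the left half-plane. Exchange of stability [18] completes the proof of (iii).

### D. Localized states

Treat $x$ as the evolution variable in the stationary equations for $(j,u,v)$. This semilinear elliptic system on a strip is reversible under $x\to-x$. By (ii), its only imaginary spatial eigenvalues at $\mu_c$ are $\pm ik_c$. They are geometrically simple. They are algebraically double, because $\gamma_\varepsilon$ has a zero of order exactly two in $k$.

The center manifold is therefore four-dimensional, with the normal form of the reversible 1:1 resonance [19]:

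$$A_1'=ik_cA_1+A_2+iA_1\mathcal P_1,\qquad A_2'=ik_cA_2+iA_2\mathcal P_1+A_1\mathcal P_2.$$

Here $\mathcal P_1$ and $\mathcal P_2$ are real polynomials, without constant term, in $\mu-\mu_c$, $|A_1|^2$ and ${\rm Im}\,A_1\bar A_2$. Write

$$\mathcal P_2=q_1(\mu-\mu_c)+q_2|A_1|^2+\cdots.$$

The theorem of Iooss and Pérouème [19] states that if $q_2<0$, the full system has a pair of reversible homoclinic orbits whenever $q_1(\mu-\mu_c)$ is small and positive.

The imaginary eigenvalues split along the imaginary axis for $\mu>\mu_c$, by an amount of order $(\mu-\mu_c)^{1/2}$. Thus $q_1<0$. Periodic orbits with wave number exactly $k_c$ satisfy $\mathcal P_2+\mathcal P_1^2=0$ in the normal form, so $\mu_2$ has the sign of $-q_2/q_1$. If $P(\xi)>0$, then $\mu_2<0$, and hence $q_2<0$. This proves (iv). ∎

### E. Range of parameters

**Lemma 4.** *There is an absolute constant $b_0>0$ such that (H2) holds for $|b|<b_0$ and all real $a$.*

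*Proof.* Up to scaling, $\mathfrak m(\alpha,0)$ is Montgomery's operator. Its lowest eigenvalue $\nu^0(\alpha)$ is simple, tends to infinity with $|\alpha|$, and has a unique, nondegenerate minimum [16].

Every eigenvalue of $\mathfrak m(\alpha,b)$ has real part at least $\nu^0(\alpha)$, so only bounded $\alpha$ matter. Eigenvalues with bounded real part have imaginary part $O(b)$. Analytic perturbation theory now gives the spectral part of (H2). The simple eigenvalue is real because of the symmetry $H(y)\mapsto\overline{H(-y)}$.

It remains to show $\Omega>0$ uniformly in $a$. Take $\rho=1$, by scaling, and choose the eigenfunction $H$ normalized and invariant under this symmetry. Before normalizing their product, $\Phi$ and $\Phi^\dagger$ are the transforms (6) of $H$ and $\bar H$. The difference $H-\bar H$ is odd. As $b\to0$, it and its derivative tend to zero in $L^1\cap L^\infty$.

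Apply van der Corput's second-derivative estimate [20] on the sets $2^\ell\le|y|\le2^{\ell+1}$. This gives

$$\|\Phi-\Phi^\dagger\|_\infty\le o(1)\sum_{\ell\in\mathbb Z}(|a|2^\ell)^{-1/2}\min(2^\ell,1)=o(1)\,|a|^{-1/2}.$$

For $|a|\le1$ we use the $L^1$ bound instead. With Plancherel's theorem,

$$\int(\Phi-\Phi^\dagger)^4=\frac{o(1)}{1+|a|}.$$

On the other hand, $\|\zeta\Phi\|\le C(1+|a|)$. So half of $\int\Phi^2$ comes from an interval of length $C'(1+|a|)$, and $\int\Phi^4\ge C^{-1}/(1+|a|)$. Hölder's inequality gives $\int\Phi^\dagger\Phi^3>0$ for small $b$. Plancherel's theorem gives $\int\Phi^\dagger\Phi>0$. ∎

For $u>\sqrt{5/3}$ put

$$\Gamma_c(u)=\big(\sqrt8-\sqrt{5(1+u^{-2})}\big)^2.$$

The function $u\Gamma_c(u)$ increases from $0$ to $\infty$. Let $u_\varkappa$ be the point where it equals $\varkappa$.

**Proposition.** *Fix any positive values of $\kappa_3/\kappa_1$ and $\varkappa=\kappa_3/\kappa_2$. There are $\kappa_3,K,\beta,\mu_0$ for which (H1) holds, $|b|<b_0$, and $u_{0*}$ is arbitrarily close to $u_\varkappa$. These properties persist, with $\mu_0$ adjusted, under small changes of all the parameters.*

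*Proof.* Let $K\to\infty$ with $Z^3=\kappa_1\mu/K$ fixed, and put $y=Z(1-z)$. The background equation converges regularly to $\partial_y^2j_0=yj_0$, and $\Gamma\to G/y$ with $G=5\kappa_3/Z^2$.

Next let $Z\to\infty$ with $G$ fixed. Then $j_0\to{\rm Ai}(y)/{\rm Ai}(0)$, and

$$u_0\to\frac{\varkappa yf(y)}G,\qquad f=\frac{{\rm Ai}(y)}{{\rm Ai}(y)+\beta\,{\rm Ai}(0)}.$$

The convergence is smooth in $y$ and $\log\mu$ on compact sets.

Small $y$ has $\Gamma>8$. For large $y$, $u_0$ is uniformly small. Indeed $u_0\le Cy\,j_0/z$, which is $O(y\,{\rm Ai}(y))$ for $z\ge1/2$. For $z\le1/2$ it is $O(Z\,{\rm Ai}(Z/2))$, since $j_0/z$ increases. Thus $N>0$ outside a compact range of $y$, and $u_0(0)\to0$. It suffices to verify the remaining conditions in the limit.

The Airy function is log-concave for $y>0$, so $\mathcal A=-{\rm Ai}'/{\rm Ai}$ is positive and increasing. We have

$$(\log u_0)'=\frac1y-\mathcal A(1-f),\qquad (\log u_0)''\le-\mathcal A^2f(1-f).$$

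Write $N=\sqrt{G/y}+\mathcal T(\log u_0)-\sqrt8$, where $\mathcal T(\ell)=\sqrt{5(1+\exp(-2\ell))}$ is convex and decreasing. Then $N$ is strictly convex in $y$. Increasing $\mu$ lowers $G$, so $N_\mu<0$ at its minimum.

Choose $u_{0*}$ slightly below $u_\varkappa$. Set $\Gamma_*=\Gamma_c(u_{0*})$ and $f_*=u_{0*}\Gamma_*/\varkappa<1$, which ensures $N_*=0$. The condition $N_*'=0$ is

$$y_*\mathcal A(y_*)(1-f_*)=1+\frac{\sqrt{\Gamma_*}}{2|\mathcal T'|}.$$

This determines $y_*$. Then $G=\Gamma_*y_*$, and $f(y_*)=f_*$ determines $\beta>0$.

As $u_{0*}\uparrow u_\varkappa$, we have $y_*\to\infty$ and $N_*''\ge|\mathcal T'|f_*\mathcal A(y_*)/y_*$. The number $b^2$ is unchanged by affine changes of $z$, so

$$b^2\le\frac C{y_*^2N_*''}\le\frac{C'}{y_*\mathcal A(y_*)}\to0.$$

Fix $u_{0*}$ so that $|b|<b_0$. The implicit function theorem, applied to $N=N_z=0$, carries the conditions to large finite $Z$, then to large finite $K$, and then to nearby parameters. ∎

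This family describes a wide gel with dilute iodine and a slight excess of chlorine dioxide. The constants tabulated in [11] give $\varkappa=75/16$. Since $\Gamma_c<0.351$, we get $u_\varkappa>13$ and $\xi>1$. With these ratios of rate constants, the transition in this family is discontinuous.

In contrast, $\varkappa=8/(11\sqrt{39})\approx0.116$ gives $\xi$ near $1/2$, and the transition is continuous. Both behaviors therefore occur on open sets of parameters.

## V. Conclusion and Discussion

We have derived the transverse bifurcation of the six-variable boundary-fed LRE model from its governing equations, including reactant consumption, starch kinetics and the wall layers. The discontinuity found numerically at one set of parameters in [11] is proved here on an open set of parameters. It is not a universal property of the model, and Eq. (17) identifies what decides it. Under (H1) and (H2), the gradients only multiply the cubic coefficient of the uniform system by the positive factor $\Omega$, even though stripes parallel to the walls are nearly critical. Part (iv) answers the existence question for localized states raised in [11], in the regime considered.

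The theorem also quantifies the error of the local criterion, whose failure was observed in [10]. For a Turing wavelength $\lambda_T$, the true threshold lies above the local one by a relative amount of order $(\lambda_T/L)^{4/3}$. The layer has width of order $(\lambda_T^2L)^{1/3}$, so the spots at onset are elongated along the gradients.

The result has three limitations. The required bounds on $\varepsilon$, $b$ and $S$ are not explicit, so we do not claim that a given experiment lies in the asymptotic regime. Our base state varies slowly away from the walls, whereas the state computed in [11] has sharp interior fronts and is not covered. Finally, the analysis is local in amplitude and does not locate the saddle-node.

The linear theory depends only on the modulus of the transverse wave vector, so parts (i) and (ii) apply unchanged to disc reactors. They provide a starting point for studying the competition between stripes and hexagons in monolayers [21] with realistic kinetics.
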